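\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence of homogeneous Euler flows of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe constructed rotational axisymmetric $(-\alpha)$-homogeneous stationary Euler flows for $\alpha\notin[0,2]$. We remove the restriction on the degree: for every $\alpha\in[0,2]$ there are infinitely many rotational $(-\alpha)$-homogeneous weak solutions that are locally H\"older continuous in $\R^3\setminus\{0\}$. For $\alpha=1$, the point force at the origin can be prescribed and may be zero. For $\alpha=2/3$, the energy flux can be nonzero.

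We also determine the exact existence ranges under axial symmetry. Rotational axisymmetric solutions of class $C^0$ exist if and only if $\alpha\notin[0,2]$, and those of class $C^1$ exist if and only if $\alpha\notin(-1,2]$. For $-2<\alpha\le-1$, the latter are all columnar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stationary Euler equations
\begin{equation}\label{E}
\nabla\cdot(u\otimes u)+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}
A \emph{$(-\alpha)$-homogeneous solution} is a pair $(u,p)\in C(\R^3\setminus\{0\})$ that solves \eqref{E} in the sense of distributions and satisfies $u(cx)=c^{-\alpha}u(x)$ and $p(cx)=c^{-2\alpha}p(x)$ for $c>0$. It is \emph{rotational} if the distribution $\nabla\times u$ is not zero. We use cylindrical coordinates $(r,\phi,z)$ and spherical coordinates $(\rho,\theta,\phi)$.

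For viscous fluids the natural degree is $-1$, and the smooth solutions of that degree are the Landau jets driven by a point force \cite{Sv}. The Euler equations allow any degree. The planar case was studied by Luo and Shvydkoy \cite{LS}. In three dimensions, the closest results are the following.

\medskip\noindent
\textbf{Nonexistence.} Shvydkoy \cite{Shv} excluded nonzero $C^1$ solutions for $\alpha=1$; see \cite{ASX} for higher dimensions. He also excluded rotational axisymmetric solutions of class $C^1$ for $1\le\alpha\le2$ and of class $C^2$ for $0\le\alpha<1$. He conjectured that all $C^1$ solutions with $\alpha>-1$ are irrotational. Abe \cite[Theorem 1.4]{Abe} extended the axisymmetric nonexistence to $-2<\alpha<0$ for $C^2$ flows without swirl. Binz and Coiculescu \cite{BC} proved that $(-1)$-homogeneous weak solutions in $\R^3$ vanish if their H\"older exponent exceeds $1/2$. They announced the same conclusion for exponents above $1/3$ and for axisymmetric flows. They expected rougher H\"older solutions to exist, but left this open.

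\medskip\noindent
\textbf{Existence.} Abe \cite[Theorems 1.1, 1.4 and 1.5]{Abe} constructed rotational axisymmetric solutions for every $\alpha\notin[0,2]$. For $\alpha<0$ they are continuous weak solutions. For $\alpha>2$ they are classical, and those without swirl are $C^2$, so Shvydkoy's conjecture fails in that range.

\medskip
We fill the interval $0\le\alpha\le2$ in the existence theorem. We also settle the range $-2<\alpha<0$, which \cite[Theorem 1.5]{Abe} does not cover, for classical axisymmetric solutions.

\subsection{Statements of the main results}

We regard two solutions as the same if their velocities differ by a constant factor and an orthogonal change of coordinates.

\begin{thm}\label{T1}
For every $0\le\alpha\le2$ there is $\sigma>0$ such that \eqref{E} has infinitely many rotational $(-\alpha)$-homogeneous solutions $(u,p)\in C^{\sigma}_{\rm loc}(\R^3\setminus\{0\})$. Moreover:

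\noindent(i) For $0\le\alpha<1$, they are weak solutions in all of $\R^3$.

\noindent(ii) For $\alpha=1$ and any $\mathbf b\in\R^3$, including $\mathbf b=0$, they can be chosen so that
\[
\nabla\cdot(u\otimes u)+\nabla p=\mathbf b\,\delta_0,\qquad\nabla\cdot u=0\qquad\text{in }\mathcal D'(\R^3).
\]

\noindent(iii) For $\alpha=2/3$, they can be chosen so that the energy flux $\int_{|x|=\rho}(p+|u|^2/2)\,u\cdot e_\rho$, which does not depend on $\rho$, is nonzero.
\end{thm}

None of these solutions is axisymmetric, by the first part of the next theorem.

\begin{thm}\label{T2}
Let $(u,p)$ be an axisymmetric $(-\alpha)$-homogeneous solution, with or without swirl.

\noindent(i) If $0\le\alpha\le2$, then $u$ is irrotational.

\noindent(ii) If $-2<\alpha<0$ and $u\in C^1(\R^3\setminus\{0\})$, then $u$ is irrotational or columnar:
\begin{equation}\label{col}
u=r^{-\alpha}(Ae_\phi+Be_z),\qquad A,B\in\R.
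\end{equation}
In particular, $u=0$ if $-1<\alpha<0$.
\end{thm}

\begin{cor}\label{C}
Rotational, locally H\"older continuous $(-\alpha)$-homogeneous solutions exist for every $\alpha\in\R$. Rotational axisymmetric solutions exist

\noindent(i) in $C(\R^3\setminus\{0\})$ if and only if $\alpha<0$ or $\alpha>2$;

\noindent(ii) in $C^1(\R^3\setminus\{0\})$ if and only if $\alpha\le-1$ or $\alpha>2$;

\noindent(iii) in $C^2(\R^3\setminus\{0\})$ if and only if $\alpha\le-2$, $\alpha=-1$, or $\alpha>2$.
\end{cor}

\begin{rems}
(i) Theorem \ref{T1} (ii) with $\mathbf b=0$ provides the solutions anticipated in \cite{BC}. Our exponent $\sigma$ is small. We do not determine the optimal one.

(ii) The value $\alpha=2/3$ is Onsager critical, and the flux vanishes for the regular solutions considered in \cite{Shv}. We do not claim that our solutions satisfy the local energy balance away from the origin.

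(iii) Theorem \ref{T2} proves Shvydkoy's conjecture for axisymmetric flows in the whole range $-1<\alpha\le2$ where it can hold. Part (ii) fails at $\alpha=-2$, as the stream functions $r^2(Az^2+Br^2)$ show.
\end{rems}

\subsection{Ideas of the proof}

The rigidity is proved by ODE arguments. The main case is a swirl-free flow whose stream function vanishes only on the axis. We show that a power of its profile is convex beyond its minimum, which contradicts its sublinear growth.

The existence is proved by convex integration, following the general scheme of Nash \cite{Na}, Gromov \cite{Gr}, and De Lellis and Sz\'ekelyhidi \cite{DS}. This method has produced bounded stationary flows in dimensions $d\ge2$ (Choffrut and Sz\'ekelyhidi \cite{CS}) and H\"older continuous stationary flows in dimension three (Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}). Homogeneity leaves us only two independent variables. There, small shear oscillations generate stress only along the mean flow.

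We therefore write the Reynolds stress on the sphere as $\mu\,v\otimes v+Q$, where $v$ is the tangential velocity, and treat $1+\mu$ as a fictitious density. Oscillations of this density remove $Q$, and shear oscillations then remove $\mu$. All wave fronts are transversal to $v$. This lets us satisfy the radial momentum equation by a uniformly small change of the radial velocity.

\subsection{Organization of the paper}
Section 2 proves Theorem \ref{T2}. Section 3 converts suitable subsolutions into solutions. Section 4 constructs these subsolutions and proves Theorem \ref{T1} and Corollary \ref{C}.

\section{The rigidity of axisymmetric homogeneous solutions}

We write the equations on the sphere in divergence form, so that they apply to continuous solutions. We then treat the two ranges in Theorem \ref{T2} in turn.

\subsection{Equations on the sphere}

Write $u=\rho^{-\alpha}(v+fe_\rho)$ with $v$ tangent to $\Sp$, and keep the letter $p$ for the pressure on $\Sp$. From now on $\nabla$, $\dv$ and $\Delta$ act on $\Sp$, and $I$ is the identity on its tangent planes. We set $J\xi=\xi^\perp=x\times\xi$.

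Let $\Sigma$ be a symmetric tangential tensor, $\xi$ a tangential vector field and $g$ a function. On $\Sp$, the Euclidean divergence of $\rho^{-2\alpha}(\Sigma+\xi\otimes e_\rho+e_\rho\otimes\xi+g\,e_\rho\otimes e_\rho)$ equals
\[
\dv\Sigma+(3-2\alpha)\xi+\big(\dv\xi-\tr\Sigma+(2-2\alpha)g\big)e_\rho .
\]
Hence \eqref{E} is equivalent to the system (cf.\ \cite{Shv})
\begin{equation}\label{S}
\begin{aligned}
\dv v&=(\alpha-2)f,\\
\dv\Sigma&=(2\alpha-3)fv,\\
\dv(fv)&=\tr\Sigma+(2\alpha-2)(f^2+p),
\end{aligned}
\end{equation}
together with $\Sigma=v\otimes v+pI$. For axisymmetric tensors, with $'=\partial_\theta$,
\begin{equation}\label{axdiv}
\dv\Sigma=\Big(\frac{(\Sigma_{\theta\theta}\sin\theta)'}{\sin\theta}-\Sigma_{\phi\phi}\cot\theta\Big)e_\theta+\frac{(\Sigma_{\theta\phi}\sin^2\theta)'}{\sin^2\theta}e_\phi .
\end{equation}

For an axisymmetric solution, $v=ae_\theta+be_\phi$ with $a,b,f,p\in C[0,\pi]$, and $a=b=0$ at the poles. Put $\lambda=2-\alpha$, $w=a\sin\theta$ and $\Gamma=b\sin\theta$. Then \eqref{S} becomes
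\begin{equation}\label{ax}
\begin{aligned}
w'&=-\lambda f\sin\theta,\\
p'&=fa+(a^2+b^2)\cot\theta,\\
(w\Gamma)'&=(2\alpha-3)f\Gamma\sin\theta,\\
(wf)'&=\big(a^2+b^2+(2\alpha-2)f^2+2\alpha p\big)\sin\theta .
\end{aligned}
\end{equation}
In particular $w,p,w\Gamma,wf\in C^1(0,\pi)$. The vorticity on $\Sp$ is
\[
\omega e_\phi-(1-\alpha)be_\theta+\frac{\Gamma'}{\sin\theta}e_\rho,\qquad\omega=(1-\alpha)a-f'.
\]

We call a component of $\{w\ne0\}$ a \emph{nodal interval}. On it, \eqref{ax} is a regular ODE system for $(w,p,w\Gamma,wf)$, so the solution is smooth. Let $\lambda>0$, and change the sign of $u$ if necessary so that $w>0$ on the interval. The function $H=a^2+b^2+f^2+2p$ satisfies Bernoulli's law $aH'=2\alpha fH$, and $a\Gamma'=(\alpha-1)f\Gamma$. As in \cite{Shv}, it follows that
\begin{equation}\label{int}
H=C_1w^{2-4/\lambda},\qquad\Gamma=C_2w^{1-1/\lambda}.
\end{equation}
Moreover $a\omega=-\alpha H-(1-\alpha)b^2$. In the variable $t=\cos\theta$ we have $w_t=\lambda f$, and we recover the equation of \cite[(1.13)]{Abe}:
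\begin{equation}\label{GS}
w_{tt}+\frac{\lambda(\lambda-1)}{1-t^2}w=\frac{\lambda\omega}{\sin\theta}=c_1w^{1-4/\lambda}-\frac{c_2}{1-t^2}w^{1-2/\lambda}.
\end{equation}
Here $c_1=\lambda(\lambda-2)C_1$ and $c_2=\lambda(\lambda-1)C_2^2$. On an interval where $w\equiv0$, \eqref{ax} gives instead
\begin{equation}\label{flat}
f=0,\qquad b^2=-2\alpha p,\qquad b=A\sin^{-\alpha}\theta .
\end{equation}

\subsection{Continuous solutions for $0\le\alpha\le2$}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
If $\alpha=2$, then $w\equiv0$, $fb=0$, $p'=b^2\cot\theta$ and $b^2+2f^2+4p=0$. Thus $f$ is locally constant on $\{f\ne0\}$. If $f\not\equiv0$, then $u$ is a multiple of $x/|x|^3$. If $f\equiv0$, then $p\sin^4\theta$ is constant, so $p=0$ and $u=0$.

Let $0\le\alpha<2$ and $u\not\equiv0$. Let $\mathcal I$ be a component of $\{\theta\in(0,\pi):u\ne0\}$. We claim that, after adding a constant to $p$ if $\alpha=0$,
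\begin{equation}\label{comp}
C^{-1}|u|^2\le-p\le C|u|^2\qquad\text{on }\mathcal I.
\end{equation}
If $\alpha>0$, then $2-4/\lambda<0$. Since $H$ is bounded, \eqref{int} gives $H=0$ on the closure of $\{w\neq0\}$. Elsewhere \eqref{flat} applies, and \eqref{comp} follows. If $\alpha=0$, then at a zero of $w$ in $\mathcal I$ we have $(wf)'=w'f=-2f^2\sin\theta$. The last equation of \eqref{ax} gives $b=0$ there, so $f\ne0$ and the zero is simple. By \eqref{int}, $H$ is constant on $\mathcal I$, and we normalize it to be zero. This proves the claim.

By \eqref{ax} and \eqref{comp}, $|p'|\le C|p|/\sin\theta$ on $\mathcal I$. Gronwall's inequality gives $\mathcal I=(0,\pi)$. On $(0,\pi/2)$ we have $p'\ge fa\ge Cp$, so $p(0)<0$ and $f(0)\ne0$.

Hence there is a nodal interval $(0,\theta_1)$. We may assume that $w>0$ on it, and then $w\asymp\theta^2$ near $0$. We already know that $C_1=0$. By \eqref{int}, $|b|\asymp|C_2|\theta^{-\alpha/\lambda}$, so $b(0)=0$ forces $C_2=0$. Multiply \eqref{GS} by $1-t^2$ and integrate over $(t_1,1)$, where $t_1=\cos\theta_1$:
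\[
\alpha(\alpha-3)\int_{t_1}^1w\,dt=(1-t_1^2)w_t(t_1)\ge0 .
\]
Therefore $\alpha=0$. Since interior zeros of $w$ are simple, $t_1=-1$. Thus $b=\omega=0$ on $(0,\pi)$. As $u$ is locally bounded, its curl also vanishes across the axis.
\end{proof}

\subsection{Classical solutions for $-2<\alpha<0$}

Put $\gamma=-\alpha\in(0,2)$, so that $\lambda=2+\gamma$ and $c_2\ge0$. If $w>0$ on $(0,\pi)$, write $w=h(s)\sin^\lambda\theta$ with $s=\cot\theta$. Then \eqref{GS} reads
\begin{equation}\label{h}
(1+s^2)h_{ss}-(2\gamma+1)sh_s+\lambda\gamma h=c_1h^{1-4/\lambda}-c_2h^{1-2/\lambda},\qquad s\in\R .
\end{equation}

\begin{lem}\label{Lb}
If $c_1>0$, every positive solution of \eqref{h} that is bounded as $s\to+\infty$ is constant.
\end{lem}

\begin{proof}
With $s=\sinh\tau$ the equation is
\[
\ddot h-2(1+\gamma)\tanh\tau\;\dot h+V'(h)=0,\qquad V'(h)=h\big(\lambda\gamma+c_2h^{-2/\lambda}-c_1h^{-4/\lambda}\big).
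\]
The potential $V$ is continuous on $[0,\infty)$, and its only critical point $h_*>0$ is its minimum. The energy $E=\dot h^2/2+V(h)$ satisfies $\dot E=2(1+\gamma)\tanh\tau\,\dot h^2\ge0$ for $\tau\ge0$. It is bounded, since otherwise $|\dot h|\to\infty$.

Thus $\dot h^2=2(E-V(h))$ is integrable and uniformly continuous on $[0,\infty)$, so $\dot h\to0$. Then $V(h)$ converges, and hence so does $h$. The limit is $h_*$, for otherwise $\ddot h$ would have a nonzero, possibly infinite, limit. So the nondecreasing function $E$ tends to $\min V$, and $h\equiv h_*$.
\end{proof}

\begin{lem}\label{Lc}
If $c_2=0$, then \eqref{h} has no positive solution with $h\asymp|s|^\gamma$ as $|s|\to\infty$.
\end{lem}

\begin{proof}
In this proof $'=\partial_s$. The function $y=h^{2/\lambda}$ tends to infinity and is $o(|s|)$ as $|s|\to\infty$. It solves
\[
(1+s^2)\Big(yy''+\frac\gamma2y'^2\Big)-(2\gamma+1)syy'+2\gamma y^2=\frac{2c_1}\lambda .
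\]
Set $G=s(yy')'-yy'$. Differentiating the equation gives
\begin{equation}\label{third}
(1+s^2)\big(yy'''+(1+\gamma)y'y''\big)=(2\gamma-1)G+(2-\gamma)sy'^2 .
\end{equation}
Since $G'=s(yy'''+3y'y'')$, we obtain
\begin{equation}\label{G}
G'=\frac{(2\gamma-1)s}{1+s^2}G+(2-\gamma)sy'\Big(y''+\frac{sy'}{1+s^2}\Big).
\end{equation}

By the symmetry $s\mapsto-s$, we may assume that $y$ attains its minimum at some $s_0\ge0$. Then $y''(s_0)>0$, since otherwise $y$ is constant by ODE uniqueness. In particular $G(s_0)\ge0$. Because $y=o(s)$, there is a first zero $s_1>s_0$ of $y''$, and $y'''(s_1)\le0$.

On $(s_0,s_1)$ both $y'$ and $y''$ are positive, so \eqref{G} gives $G(s_1)>0$. At $s_1$ we also have $G=sy'^2-yy'<sy'^2$. Now \eqref{third} gives $(1+s^2)yy'''>(1+\gamma)G>0$ at $s_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
If $w\equiv0$, then \eqref{flat} gives \eqref{col}.

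Suppose next that $w\not\equiv0$ has a zero in $(0,\pi)$. Then each nodal interval has an endpoint in $(0,\pi)$. As $\omega$ is bounded and $1-4/\lambda<0$, \eqref{GS} gives $c_1=0$. Hence $w$ is a positive concave function of $t$ on the interval, and $w_t\ne0$ at its endpoints. Since $\Gamma\in C^1$, \eqref{int} forces $C_2=0$. So $b=\omega=0$ on the closure of $\{w\ne0\}$. On each complementary interval, \eqref{flat} and the continuity of $b$ give $u=0$. Thus $u$ is irrotational.

It remains to consider $w>0$ on $(0,\pi)$. If $f\ne0$ at both poles, then $w\asymp\sin^2\theta$ and $|b|\asymp|C_2|\sin^{\gamma/\lambda}\theta$. Since $b=O(\sin\theta)$, we get $c_2=0$, contradicting Lemma \ref{Lc}. By reflection we may therefore assume $f(0)=0$. Then $w$ is not concave in $t$, so $c_1>0$. Also $H(0)=0$ by \eqref{int}, so $p(0)=0$.

Let $F(\theta)=\max_{[0,\theta]}|f|$. For small $\theta$, \eqref{ax} gives $w\le C\theta^2F$ and $p\ge-C\theta^2F^2$. Since $f^2\le H-2p$,
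\[
F^2\le C(\theta^2F)^{2\gamma/\lambda}+C\theta^2F^2 .
\]
Hence $F\le C\theta^\gamma$ and $w\le C\theta^\lambda$. By Lemma \ref{Lb}, $w$ is a multiple of $\sin^\lambda\theta$. Together with \eqref{int}, this is \eqref{col}.

For $-1<\alpha<0$, a nonzero field \eqref{col} is not $C^1$, and a nonzero harmonic field cannot have the noninteger degree $-\alpha$. So $u=0$.
\end{proof}

\section{Convex integration on the sphere}

We define admissible subsolutions and show that each is a weak limit of H\"older continuous solutions. The tools are a correction lemma and a family of localized waves.

\subsection{Admissible subsolutions}

A \emph{subsolution} is a continuous quadruple $X=(v,f,p,\Sigma)$ that solves \eqref{S} in the sense of distributions. It is a solution when $R=\Sigma-v\otimes v-pI$ vanishes. We write $\|\cdot\|_0$ for the supremum norm and set
\[
[X]=\|f\|_0+\|X\|_{H^{-1}(\Sp)} .
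\]
For $\alpha=1$, the \emph{force} of $X$ is $\cF(X)=\int_{\Sp}\big(fv+(f^2+p)x\big)\in\R^3$. For $\alpha\ne1$ we put $\cF=0$.

Let $\Omega$ be one of the zones $\{0<\theta<\pi\}$, $\{0<\theta<\pi/2\}$, $\{\pi/2<\theta<\pi\}$. Let $\delta$ be the distance to $\partial\Omega$, and let $\Omega_L=\{x\in\Omega:\delta(x)\ge1/L\}$. Let $(\xi_1,\xi_2)$ be a smooth axisymmetric orthonormal frame on $\Omega$ whose angle with $e_\theta$ is locally constant near $\partial\Omega$. The indices $1,2$ refer to this frame. Wherever $v_1v_2\ne0$, there is a unique decomposition
\[
R=\mu\,v\otimes v+d_1\,\xi_1\otimes\xi_1+d_2\,\xi_2\otimes\xi_2 .
\]
Its coefficients are given by
\begin{equation}\label{coef}
q:=1+\mu=\frac{\Sigma_{12}}{v_1v_2},\qquad d_i=\Sigma_{ii}-qv_i^2-p .
\end{equation}

\begin{defn}\label{adm}
A subsolution $X_0=(v_0,f_0,p_0,\Sigma_0)\in C^\infty(\Sp)$ is \emph{admissible in $\Omega$} if the following hold.

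\noindent(a) For some frame as above, its coefficients $\mu$, $v_i/\delta$ and $d_i/\delta^2$ lie between two positive constants on $\Omega$.

\noindent(b) On some nonempty open subset of $\Omega$, $f_0$ is a polynomial that does not vanish identically there.

\noindent(c) If $\alpha=1$, then $\Omega=\{0<\theta<\pi\}$ and $f_0$ is a nonzero constant near each pole.
\end{defn}

\begin{thm}\label{CI}
Let $X_0$ be admissible in $\Omega$. There are $\sigma,C>0$ such that for every $\varepsilon>0$ there is a subsolution $X\in C^\sigma(\Sp)$ with
\[
R=0\ \text{on }\overline\Omega,\quad X=X_0\ \text{outside }\Omega,\quad[X-X_0]\le\varepsilon,\quad\|X\|_0\le C,\quad\cF(X)=\cF(X_0).
\]
\end{thm}

We fix $X_0$ and its frame for the rest of this section. Constants may depend on them.

\subsection{The correction of errors}

We use the symmetric tensors
\[
\cA\chi=(\Delta\chi+\chi)I-\nabla^2\chi,\qquad\cB\chi=J\big(2\nabla^2\chi-(\Delta\chi)I\big).
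\]
The first is the spherical form of Airy's stress. From $\dv\nabla^2\chi=\nabla(\Delta+1)\chi$ we get
\[
\dv\cA\chi=0,\quad\tr\cA\chi=(\Delta+2)\chi,\qquad\dv\cB\chi=\nabla^\perp(\Delta+2)\chi,\quad\tr\cB\chi=0 .
\]
The next lemma is the classical description of Codazzi tensors \cite{Fe}.

\begin{lem}\label{Airy}
On a cap of radius at most $3\pi/4$, every smooth symmetric tensor $T$ with $\dv T=0$ has the form $\cA\chi$, with $\|\chi\|_{C^{k+2}}\le C_k\|T\|_{C^k}$ for all $k\ge0$.
\end{lem}

\begin{proof}
Regard $Q=(\tr T)I-T$ as an $\R^3$-valued one-form. The tangential part of $dQ$ vanishes because $\dv T=0$, and the normal part vanishes because $Q$ is symmetric. So $Q=dW$, with $W=0$ at the center. Put $\chi=W\cdot x$. Then $\nabla\chi=W-\chi x$ and $\nabla^2\chi=Q-\chi I$, which gives both assertions.
\end{proof}

A symmetric antidivergence exists only when the torque vanishes; cf.\ \cite{IO}. To adjust the torque, we use the fact that
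\begin{equation}\label{onto}
C_c^\infty(\Omega)\ni\zeta\longmapsto\int_{\Sp}f_0\nabla\zeta\in\R^3
\end{equation}
is onto. Indeed, otherwise $\dv(f_0\nabla(e\cdot x))=0$ in $\Omega$ for some unit vector $e$. By analyticity, the polynomial $P$ in Definition \ref{adm} (b) solves this equation on all of $\Sp$. This means $\partial_\vartheta(P\sin^2\vartheta)=0$, where $\vartheta$ is the distance from $e$. Thus $P=0$, a contradiction.

Fix a three-dimensional space $\mathcal E\subset C_c^\infty(\Omega)$ on which \eqref{onto} is invertible. Fix $\varepsilon_0>0$ so that it stays uniformly invertible when $f_0$ is replaced by any $f$ with $\|f-f_0\|_0\le2\varepsilon_0$.

\begin{lem}\label{corr}
Let $L$ be sufficiently large. Let $X$ be a smooth quadruple that equals $X_0$ outside $\Omega_L$ and satisfies $\dv v=(\alpha-2)f$ and $\|f-f_0\|_0\le2\varepsilon_0$. Set
\[
F=(2\alpha-3)fv-\dv\Sigma,\qquad h=\dv(fv)-\tr\Sigma-(2\alpha-2)(f^2+p).
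\]
There is a smooth subsolution $X'$, equal to $X_0$ outside $\Omega_{4L}$, with $f'=f$, $\cF(X')=\cF(X_0)$ and
\[
\|X'-X\|_0\le CL^3\Big((1+\|f\|_{C^{1,1/2}})\|F\|_0+\|h\|_{C^{1/2}}+|\cF(X)-\cF(X_0)|\Big).
\]
Each $C^k$ norm of $X'$ is bounded by a polynomial in $L$ and one $C^{k'}$ norm of $X$.
\end{lem}

\begin{proof}
\emph{Step 1: the torque.} We always have $\int x\times\dv\Sigma=0$, so $\int x\times F=0$ if $\alpha=3/2$. For other $\alpha$, adding $\nabla^\perp\zeta$ to $v$ changes $\int x\times F$ by $-(2\alpha-3)\int f\nabla\zeta$. We can therefore achieve $\int x\times F=0$ with some $\zeta\in\mathcal E$ of size $O(\|F\|_0)$. This changes $F$ by $(2\alpha-3)f\nabla^\perp\zeta$ and $h$ by $\nabla f\cdot\nabla^\perp\zeta$. We keep the same notation. Both $F$ and $h$ still vanish outside $\Omega_L$.

\emph{Step 2: a global correction.} Write $F=\nabla g+\nabla^\perp k$, with $g$ and $k$ of mean zero. Since $\int x\times F=-2\int kx$, the function $k$ is orthogonal to the kernel of $\Delta+2$. Solve $(\Delta+2)\kappa=k$ and set $T=gI+\cB\kappa$. Then $\dv T=F$. Elliptic estimates in $L^4$ and the embedding $W^{1,4}\subset C^{1/2}$ give $\|T\|_0+\|g\|_{C^{1/2}}\le C\|F\|_0$.

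If $\alpha=1$, we also arrange $\tr T=h$. A linear function $Y$ satisfies $\nabla^2Y=-YI$, so
\[
\int2gY=\int F\cdot\nabla Y=\int\big(\dv(fv)-\tr\Sigma\big)Y=\int hY .
\]
We can thus add $\cA(\Delta+2)^{-1}(h-2g)$ to $T$. Schauder's estimate gives $\|T\|_0\le C(\|F\|_0+\|h\|_{C^{1/2}})$.

\emph{Step 3: localization.} The complement of $\Omega_L$ consists of two caps, on which $\dv T=0$. Take a cutoff $\beta$ with $\beta=0$ on $\Omega_{2L}$, $\beta=1$ outside $\Omega_{4L}$ and $|\nabla^k\beta|\le C_kL^k$.

If $\alpha\ne1$, write $T=\cA\chi$ on the caps by Lemma \ref{Airy}. Leave $v$ unchanged and set
\[
T'=T-\cA(\beta\chi),\qquad\Sigma'=\Sigma+T',\qquad p'=p+\frac{h-\tr T'}{2\alpha-2}.
\]

If $\alpha=1$, then $T$ is trace free on the caps. There $JT$ is symmetric, trace free and divergence free. So $JT=\cA\chi$ with $(\Delta+2)\chi=0$, and this implies $\cB\chi=2T$. Set
\[
\Sigma'=\Sigma+T-\frac12\cB(\beta\chi),\qquad v'=v+\frac1{2f}\nabla^\perp(\Delta+2)(\beta\chi).
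\]
Here $(\Delta+2)(\beta\chi)=2\nabla\beta\cdot\nabla\chi+\chi\Delta\beta$ is supported in $\Omega_{4L}\setminus\Omega_L$. On that set $f=f_0$ is locally constant and nonzero. Hence $v'-v$ and $f(v'-v)$ are divergence free and bounded by $CL^3\|T\|_0$. The pressure does not occur in \eqref{S} when $\alpha=1$. We obtain $\cF(X')=\cF(X_0)$ by adding to $p$ a combination of three fixed functions in $C_c^\infty(\Omega)$.

In both cases $X'$ solves \eqref{S} and satisfies the stated estimate. The bounds on derivatives follow from the same formulas and elliptic regularity.
\end{proof}

\subsection{Localized waves}

For a large parameter $\Lambda$, let $\cS(\Lambda)$ be the set of smooth subsolutions such that
\[
X=X_0\text{ outside }\Omega_\Lambda,\quad\cF(X)=\cF(X_0),\quad\|X\|_{C^3}\le\Lambda,\quad\mu,\ \frac{v_i}\delta,\ \frac{d_i}{\delta^2}\ge\frac1\Lambda\ \text{ in }\Omega.
\]
One stage of the iteration starts from $X\in\cS(\Lambda)$ with $\|f-f_0\|_0\le\varepsilon_0$. It consists of a fixed number of operations, each of which changes $f$ by at most $\Lambda^{-2}$. So the hypothesis on $f$ in Lemma \ref{corr} will always hold.

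We need only polynomial bounds, and we use the following conventions. All constants and exponents are independent of $\Lambda$ and of the input $X$, and $\Lambda$ is sufficiently large.

\begin{itemize}
\item A field is \emph{moderate} if for every $k$ its $C^k$ norm is at most $\Lambda^{C_k}$. This property is preserved by sums, products and derivatives. It is also preserved by reciprocals and square roots of functions bounded below by $\Lambda^{-C}$. The frame is moderate on $\Omega_{\Lambda^C}$.
\item A \emph{moderate subsolution} has moderate components, equals $X_0$ outside some $\Omega_{\Lambda^C}$, and has force $\cF(X_0)$.
\item An error is \emph{negligible} if it can be made smaller than $\Lambda^{-n}$ for any prescribed $n$. Pointwise errors must also vanish outside some $\Omega_{\Lambda^C}$, with $C$ independent of $n$. The exponents in later moderate bounds may depend on $n$.
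\end{itemize}

\begin{lem}\label{wave}
Let $X$ be a moderate subsolution. Let $\varphi$ be moderate on an open set $V\subset\Omega_{\Lambda^C}$, with $|\nabla\varphi|\ge1$ and $|v\cdot\nabla\varphi|\ge\Lambda^{-C}$. Put $\xi=\nabla\varphi/|\nabla\varphi|$ and $\eta=\xi^\perp$. Let $a,b,c\in C_c^\infty(V\times\R/2\pi\mathbb Z)$ be moderate functions of $(x,t)$ with mean zero in $t$.

Then, for $N$ a large power of $\Lambda$, there is a moderate subsolution $X'$ such that $[X'-X]$ is negligible and, up to negligible errors,
\[
v'=v+a\eta,\qquad\Sigma'=\Sigma+b\,\eta\otimes\eta,\qquad p'=p+c .
\]
Here $a,b,c$ are evaluated at $(x,N\varphi(x))$.
\end{lem}

\begin{proof}
Let $\partial_t^{-1}$ denote the primitive with mean zero. Evaluating at $t=N\varphi(x)$, define
\[
\psi=\frac{\partial_t^{-1}a}{N|\nabla\varphi|},\qquad\chi=\frac{\partial_t^{-2}b}{N^2|\nabla\varphi|^2},\qquad Y=\frac{\partial_t^{-2}\big(b+(2\alpha-2)c-a\,\eta\cdot\nabla f\big)}{N^2|\nabla\varphi|^2\,(v\cdot\nabla\varphi)}\nabla\varphi .
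\]
Define $\tilde X$ by
\begin{gather*}
\tilde v=v+\nabla^\perp\psi+(\alpha-2)Y,\qquad\tilde f=f+\dv Y,\qquad\tilde p=p+c,\\
\tilde\Sigma=\Sigma+\cA\chi+(2\alpha-3)f\psi\,(\xi\otimes\eta+\eta\otimes\xi).
\end{gather*}
Then $\dv\tilde v=(\alpha-2)\tilde f$. Write $\mathcal O$ for any finite sum of terms $N^{-j}G(x,N\varphi)$ with $j\ge1$ and $G$ moderate and independent of $N$. Differentiation gives
\begin{gather*}
\tilde v=v+a\eta+\mathcal O,\qquad\tilde f=f+\mathcal O,\qquad\tilde\Sigma=\Sigma+b\,\eta\otimes\eta+\mathcal O,\\
\dv\tilde\Sigma=\dv\Sigma+(2\alpha-3)fa\eta+\mathcal O .
\end{gather*}
Since $\eta\cdot\nabla\varphi=0$, we also have
\[
\tilde v\cdot\nabla\tilde f=v\cdot\nabla f+b+(2\alpha-2)c+\mathcal O .
\]
So both residuals $F$ and $h$ of $\tilde X$ are of type $\mathcal O$. With $C$ independent of $N$,
\[
\|F\|_0\le\Lambda^CN^{-1},\qquad\|h\|_{C^{1/2}}\le\Lambda^CN^{-1/2},\qquad\|\tilde f\|_{C^{1,1/2}}\le\Lambda^CN^{1/2}.
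\]
The profiles have mean zero, so one integration by parts gives
\[
[\tilde X-X]+|\cF(\tilde X)-\cF(X)|\le\Lambda^CN^{-1}.
\]
Lemma \ref{corr} now yields $X'$ with $\|X'-\tilde X\|_0\le\Lambda^CN^{-1/2}$.
\end{proof}

\begin{lem}\label{part}
There is an absolute constant $n_0$ with the following property. Let $L=\Lambda^C$, let $\eta$ be a moderate unit vector field on $\Omega_{2L}$, and let $D$ be a moderate function supported in $\Omega_L$. Then $D^2=\sum_{l=1}^{n_0}D_l^2$, with moderate $D_l\in C_c^\infty(V_l)$ and open sets $V_l\subset\Omega_{2L}$. Each $V_l$ carries a moderate function $\varphi_l$ with $\nabla^\perp\varphi_l=|\nabla\varphi_l|\eta$ and $|\nabla\varphi_l|\ge1$.
\end{lem}

\begin{proof}
Let $\ell$ be a negative power of $\Lambda$ such that $\ell L$ and $\ell\|\eta\|_{C^1}$ are small. Take a maximal $\ell$-separated subset of $\Omega_L$. The discs of radius $3\ell$ about its points can be sorted into $n_0$ families of discs with disjoint closures. Let $V_l$ be the union of the $l$-th family. Multiplying $D$ by a subordinate quadratic partition of unity at scale $\ell$ gives the functions $D_l$.

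On each disc, let $\varphi_l$ be constant along the integral curves of $\eta$. On the geodesic through the center normal to $\eta$, let it equal twice the suitably oriented arclength. After rescaling by $\ell$, the field $\eta$ is $C^1$ close to a constant. So $\varphi_l$ is well defined and $|\nabla\varphi_l|\ge1$. Differentiating the ODE for the integral curves shows that $\varphi_l$ is moderate.
\end{proof}

\subsection{The reduction of the stress}

Our profiles are built from the Poisson kernel, written as
\[
P_\nu(t)=\big(1+\nu^2-\nu\sqrt{2+\nu^2}\cos t\big)^{-1},\qquad\nu\in\R .
\]
With $\langle\cdot\rangle$ denoting the mean over a period, $\langle P_\nu\rangle=1$ and $\langle P_\nu^2\rangle=1+\nu^2$. For bounded $\nu$ we have $C^{-1}\le P_\nu\le C$ and $|P_\nu-1|\le C|\nu|$.

Put $m=\mu|v|^2$. We say that \emph{condition $(M)$} holds at a point if
\[
\mu\le M,\qquad m\le M,\qquad d_i\le M\mu^2v_i^2\quad(i=1,2).
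\]
It implies $|R|\le C(M)m$.

In the next two lemmas, $X\in\cS(\Lambda^C)$ is moderate and satisfies condition $(M')$ on $\Omega$ for some constant $M'$. The function $\beta$ is moderate and supported in $\Omega_{\Lambda^C}$, and $1-\beta^2\ge\Lambda^{-C}$. Primes denote the quantities attached to $X'$.

\begin{lem}\label{redd}
There is a moderate $X'\in\cS(\Lambda^{C'})$, with $[X'-X]$ negligible, such that
\[
\frac12\le\frac{d_i'}{(1-\beta^2)d_i}\le2\qquad\text{in }\Omega .
\]
At every point where $X$ satisfies condition $(M)$, we have $C(M)^{-1}\le\mu'/\mu\le C(M)$ and
\begin{equation}\label{size}
C(M)^{-1}\le v_i'/v_i\le C(M),\qquad|v'-v|^2+|p'-p|\le C(M)\,m .
\end{equation}
\end{lem}

\begin{proof}
We first reduce $d_1$. Apply Lemma \ref{part} with $\eta=\xi_2$ and $D=\beta\sqrt{d_1}$. We add one wave for each $l=1,\dots,n_0$ in succession. In describing the $l$-th wave, we let $v,p,\mu,q,d_i$ refer to the current subsolution.

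Set
\[
\nu=\frac{D_l\sqrt q}{\mu v_1},\qquad q^*=1+\mu P_\nu(\tau).
\]
The mean of $q^*$ in $\tau$ is $q$. Hence $t=q^{-1}\int_0^\tau q^*$ is a diffeomorphism of the circle, and we regard $q^*$ as a smooth function of $(\mu,\nu,t)$. Its means in $t$ are
\begin{equation}\label{means}
\Big\langle\frac1{q^*}\Big\rangle=\frac1q,\qquad\langle q^*\rangle=q+\frac{\mu^2\nu^2}q=q+\frac{D_l^2}{v_1^2}.
\end{equation}
Define
\begin{gather*}
v^*=v_1\xi_1+\frac q{q^*}v_2\xi_2,\qquad p^*=p+D_l^2-(q^*-q)v_1^2,\\
\Sigma^*=q^*v^*\otimes v^*+p^*I+(d_1-D_l^2)\,\xi_1\otimes\xi_1+d_2\,\xi_2\otimes\xi_2 .
\end{gather*}
Then $\Sigma^*_{11}=\Sigma_{11}$, $\Sigma^*_{12}=\Sigma_{12}$ and $\Sigma^*_{22}=q^2v_2^2/q^*+p^*+d_2$. By \eqref{means}, the profiles
\[
a=v_2^*-v_2,\qquad b=\Sigma_{22}^*-\Sigma_{22},\qquad c=p^*-p
\]
have mean zero. They vanish where $D_l=0$. Also $|v\cdot\nabla\varphi_l|\ge v_1\ge\Lambda^{-C}$, so Lemma \ref{wave} applies. By \eqref{coef}, it replaces $(\mu,d_1,d_2)$ by $(\mu P_\nu,d_1-D_l^2,d_2)$ up to negligible errors.

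After these $n_0$ waves, we repeat the procedure with the indices exchanged. Each $d_i$ is then multiplied by $1-\beta^2$, up to negligible errors.

Consider a point where condition $(M)$ holds initially. By induction over the $2n_0$ waves, $|\nu|\le C(M)$, and each wave changes $\mu$ and $v_i$ by factors between $C(M)^{-1}$ and $C(M)$. It follows that $|a|\le C(M)\mu|v|$ and $|c|\le C(M)m$. Taking $M=M'$ also shows that all profiles are moderate. The negligible errors are absorbed because $\mu$, $v_i$ and $(1-\beta^2)d_i$ are at least $\Lambda^{-C}$ on their support.
\end{proof}

\begin{lem}\label{redmu}
There is a moderate $X'\in\cS(\Lambda^{C'})$, with $[X'-X]$ negligible, such that
\[
\frac12\le\frac{\mu'}{(1-\beta^2)\mu}\le2,\qquad\frac12\le\frac{d_i'}{d_i}\le2\qquad\text{in }\Omega .
\]
Moreover, \eqref{size} holds at every point where $X$ satisfies condition $(M)$.
\end{lem}

\begin{proof}
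Let $\eta$ be $v/|v|$ rotated by the angle $\vartheta=\Lambda^{-n}$, with $n$ large. This field stays fixed during the proof. Apply Lemma \ref{part} to $\eta$ and $D=\beta\sqrt\mu$. Put $q_0=q$ and $q_l=q_{l-1}-D_l^2$, so that $q_{n_0}=1+(1-\beta^2)\mu$.

For the $l$-th wave, let $w$ be the $\eta$-component of the current velocity. Take
\[
\nu=\frac{D_l}{\sqrt{q_l}},\qquad a=(P_\nu(t)-1)w,\qquad b=\big(q_lP_\nu(t)^2-q_{l-1}\big)w^2,\qquad c=0 .
\]
These profiles have mean zero. The component of the velocity normal to $\eta$ has initial size $|v|\sin\vartheta$, and the waves change it only by negligible errors. We take these errors much smaller than $|v|\sin\vartheta$. Then Lemma \ref{wave} applies for every $l$.

Let $\Pi$ be the product of the $n_0$ factors $P_\nu$, and let $w_0$ be the initial value of $w$. Up to negligible errors,
\[
v'=v+(\Pi-1)w_0\eta,\qquad\Sigma'=\Sigma+(q_{n_0}\Pi^2-q)w_0^2\,\eta\otimes\eta,\qquad p'=p .
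\]
Where condition $(M)$ holds, $C(M)^{-1}\le\Pi\le C(M)$ and $|\Pi-1|\le C(M)\sqrt\mu$. These bounds do not depend on $\vartheta$, and $|w_0\eta-v|\le\vartheta|v|$. Therefore, again up to negligible errors,
\[
v'=\Pi v,\qquad\Sigma'-q_{n_0}v'\otimes v'=\Sigma-q\,v\otimes v .
\]
The conclusion follows from \eqref{coef}.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{stage}
There are $M,K,C\ge2$ such that $X_0$ satisfies condition $(M)$ on $\Omega$ and the following holds for all large $\Lambda$. Let $X\in\cS(\Lambda)$ satisfy condition $(M)$ on $\Omega$ and $\|f-f_0\|_0\le\varepsilon_0$. Then there is $X'\in\cS(\Lambda^K)$ that satisfies condition $(M)$ on $\Omega$ and
\[
\sup_\Omega m'\le\Lambda^{-1},\qquad[X'-X]\le\Lambda^{-1},\qquad\|v'-v\|_0^2+\|p'-p\|_0\le C\Big(\sup_\Omega m+\Lambda^{-1}\Big).
\]
\end{prop}

\begin{proof}
We first mollify. Average the rotated copies of $X-X_0$ against a standard mollifier on $SO(3)$ of width $\ell=\Lambda^{-n}$, and add $X_0$. The result $\tilde X$ is moderate, satisfies the first equation of \eqref{S}, and equals $X_0$ outside $\Omega_{2\Lambda}$. We have $\|\tilde X-X\|_{C^2}\le C\ell\Lambda$. So the $C^1$ norms of its residuals and the change of its force are at most $C\ell\Lambda^2$.

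Lemma \ref{corr} gives a moderate subsolution $X^{(1)}$ that equals $X_0$ outside $\Omega_{8\Lambda}$ and differs negligibly from $X$. Its coefficients $\mu,v_i,d_i$ are within a factor $2$ of those of $X$.

Apply Lemma \ref{redd} to $X^{(1)}$ with $\beta$ supported in $\Omega_{32\Lambda}$ and
\[
1-\beta^2\ge\Lambda^{-5},\quad\text{with equality on }\Omega_{16\Lambda}.
\]
Then apply Lemma \ref{redmu} with $\beta$ supported in $\Omega_{16\Lambda}$ and
\[
1-\beta^2\ge\Lambda^{-2},\quad\text{with equality on }\Omega_{8\Lambda}.
\]
The result $X'$ belongs to $\cS(\Lambda^K)$ for a fixed $K$, and it satisfies the last two estimates of the proposition. The two lemmas also give
\[
\mu'+m'\le C(M)\Lambda^{-2}\ \text{ on }\Omega_{8\Lambda},\qquad d_i'\le C(M)\Lambda^{-1}\mu'^2v_i'^2\ \text{ on }\Omega_{16\Lambda}.
\]

Outside $\Omega_{8\Lambda}$ we have $X^{(1)}=X_0$, and $X_0$ satisfies some condition $(M_0)$ by Definition \ref{adm} (a). The estimates in the two lemmas are pointwise. Hence, with $C_0$ depending on $X_0$ but not on $M$,
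\[
\mu'\le C_0,\quad m'\le C_0\delta^2\ \text{ on }\Omega\setminus\Omega_{8\Lambda},\qquad d_i'\le C_0\mu'^2v_i'^2\ \text{ on }\Omega\setminus\Omega_{16\Lambda}.
\]
Choose $M=\max\{2,M_0,C_0\}$. For large $\Lambda$, condition $(M)$ and the bound $m'\le\Lambda^{-1}$ hold throughout $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CI}]
Let $\Lambda_j=\Lambda_0^{K^j}$. Take $\Lambda_0$ so large that Proposition \ref{stage} applies, $X_0\in\cS(\Lambda_0)$ and $\sum_j\Lambda_j^{-1}\le\min\{\varepsilon,\varepsilon_0\}$. Iterating the proposition gives subsolutions $X_j\in\cS(\Lambda_j)$. Let $W_j$ denote the triple $(v,f,p)$ of $X_j$. Then $\|W_1-W_0\|_0\le C$ and, for $j\ge1$,
\[
\|W_{j+1}-W_j\|_0\le C\Lambda_{j-1}^{-1/2},\qquad\|W_{j+1}-W_j\|_{C^1}\le2\Lambda_{j-1}^{K^2}.
\]
By interpolation, $W_j$ converges in $C^\sigma$ for every $\sigma<1/(1+2K^2)$.

In $\Omega$, the stress $R$ of $X_j$ is bounded by $C\Lambda_{j-1}^{-1}$. Outside $\Omega$ it equals that of $X_0$, which vanishes on $\partial\Omega$. So $X_j$ converges uniformly to some $X\in C^\sigma(\Sp)$ with $R=0$ on $\overline\Omega$. The equations \eqref{S} and the remaining properties pass to the limit.
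\end{proof}

\section{The existence of homogeneous solutions}

We construct an admissible subsolution for each $\alpha\in[0,2]$ and apply Theorem \ref{CI}. In this section $'=\partial_\theta$, and matrices are written in the frame $(e_\theta,e_\phi)$.

We use the following observation. Suppose that $R$ is positive definite and $v^\perp\cdot Rv\ne0$. For small $\mu>0$, the matrix $R-\mu\,v\otimes v$ is positive definite and $v$ is not one of its eigenvectors. Its eigenvalues are therefore simple. Its eigenvectors, suitably oriented, form a frame in which $\mu$, $v_i$ and $d_i$ are all positive.

\subsection{The case $0<\alpha\le2$, $\alpha\ne1$}

For constants $s_1,s_2,B,p_1$, take
\begin{gather*}
f=2\cos\theta,\qquad v=\sin\theta\,\big((\alpha-2)e_\theta+Be_\phi\big),\qquad p=-2+p_1\sin^2\theta,\\
R=\sin^2\theta\begin{pmatrix}s_1&B/2\\B/2&s_2\end{pmatrix},\qquad\Sigma=v\otimes v+pI+R .
\end{gather*}
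These fields are smooth on $\Sp$. By \eqref{axdiv}, the system \eqref{S} is equivalent to
\begin{gather*}
2p_1=\alpha(\alpha-2)-3s_1+s_2+B^2,\\
(1-3\alpha)s_1+(1+\alpha)(s_2+B^2)=\alpha(3-\alpha)(2+\alpha).
\end{gather*}
These relations determine $p_1$ and $s_2$ from $(s_1,B)$. The last right-hand side is positive. So $R$ is positive definite off the poles whenever $s_1>0$ is small and $B^2$ is much smaller than $s_1$. Furthermore,
\[
v^\perp\cdot Rv=\frac B2\big[2(\alpha-2)(s_2-s_1)+(\alpha-2)^2-B^2\big]\sin^4\theta .
\]
After $s_2$ is eliminated, the coefficients of $B^2$ and $s_1$ in the bracket are $3-2\alpha$ and $4(\alpha-1)(\alpha-2)/(1+\alpha)$. They do not both vanish. We can thus choose $(s_1,B)$ so that also $v^\perp\cdot Rv\ne0$. By the observation, the subsolution is admissible in $\{0<\theta<\pi\}$, with constant $\mu$.

\subsection{The case $\alpha=1$}

Let $f$ be a smooth odd function of $\cos\theta$ that is positive for $\theta<\pi/2$ and equals $1$ near $\theta=0$. Define $a$ by
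\[
a\sin\theta=-\int_0^\theta f\sin\vartheta\,d\vartheta .
\]
Then $a<0$ on $(0,\pi)$, $a(\pi-\theta)=a(\theta)$, and $a=-\tan(\theta/2)$ near $0$. The function $Z=a^{-2}\big(fa\cot\theta-(fa)'\big)$ is smooth and equals $1$ near both poles. Set
\[
v=a(e_\theta+Be_\phi),\qquad\Sigma=(fa)'I+a^2\begin{pmatrix}Z&B/2\\B/2&0\end{pmatrix},\qquad p=(fa)'-Aa^2 .
\]
These fields are smooth on $\Sp$, and they solve \eqref{S} by \eqref{axdiv}. We have
\[
R=a^2\begin{pmatrix}A+Z-1&-B/2\\-B/2&A-B^2\end{pmatrix},\qquad v^\perp\cdot Rv=-\frac B2(B^2+2Z-1)a^4 .
\]
Choose $B$ large and then $A$ large. The observation applies uniformly in $\theta$, so the subsolution is admissible in $\{0<\theta<\pi\}$.

Its force vanishes, by axisymmetry and by parity about $\theta=\pi/2$. Adding to $p$ a small nonnegative bump supported in $\{0<\theta<\pi/2\}$ gives a second admissible subsolution, whose force is nonzero.

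\subsection{The case $\alpha=0$}

Take $f=3\cos^2\theta-1$ and $v=ae_\theta$ with $a=-2\sin\theta\cos\theta$. Then $\dv v=-2f$ and $f'=3a$. Let $g$ be a polynomial in $\cos\theta$ with
\[
g'=-3fa-\frac{2(a^2\sin\theta)'}{\sin\theta}.
\]
Set $\Sigma=2v\otimes v+gI$ and $p=g-|v|^2/2$. Then \eqref{S} holds and $R=v\otimes v+\frac12|v|^2I$. With the frame at angles $\pm\pi/4$ to $v$, this subsolution is admissible in each of the zones $\{0<\theta<\pi/2\}$ and $\{\pi/2<\theta<\pi\}$.

\subsection{Proofs of the existence results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $X_0$ be the subsolution constructed above. For $\alpha>0$, Theorem \ref{CI} gives uniformly bounded solutions $X_\varepsilon\in C^\sigma(\Sp)$ with $[X_\varepsilon-X_0]\to0$. For $\alpha=0$, we apply it in both zones and add the two perturbations to $X_0$. At each point at least one of them vanishes, so the result is again a solution.

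An irrotational solution satisfies $\nabla f=(1-\alpha)v$, and hence $-\Delta f=(\alpha-1)(\alpha-2)f$. None of our functions $f_0$ solves this equation. Since $f_\varepsilon\to f_0$ uniformly, $X_\varepsilon$ is rotational for small $\varepsilon$.

Suppose that these solutions fell into finitely many classes under constant multiples and orthogonal maps. Then a subsequence of $v_\varepsilon$ would converge uniformly to $v_0$. Passing to the limit in $\Sigma_\varepsilon-p_\varepsilon I=v_\varepsilon\otimes v_\varepsilon$ would show that $X_0$ has $R=0$, which is false. So there are infinitely many distinct solutions.

For (i) and (ii), test the equations outside a ball of radius $\rho$ and let $\rho\to0$. The boundary term for the divergence equation is $O(\rho^{2-\alpha})$. For the momentum equation it is $O(\rho^{2-2\alpha})$, and when $\alpha=1$ it produces the source $\cF(X_\varepsilon)\delta_0=\cF(X_0)\delta_0$. This proves (i). The two subsolutions of Section 4.2 give a zero and a nonzero force. Rotations and constant multiples then give every $\mathbf b$, which proves (ii).

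For (iii), the energy flux of a solution is
\[
\Phi(X)=\frac12\int_{\Sp}f(\tr\Sigma+f^2).
\]
Since $\Phi(X_\varepsilon)\to\Phi(X_0)$, it suffices to find an admissible $X_0$ near the subsolution of Section 4.1 with $\Phi(X_0)\ne0$. Admissibility of that subsolution is preserved by small smooth perturbations supported in a fixed compact subset of $\Omega$.

First add $((\alpha-2)Y,\dv Y)$ to $(v,f)$, where $Y$ is small, compactly supported and not divergence free. Then apply Lemma \ref{corr}. The new $f$ is not a linear function, so $(\Delta+2)f\not\equiv0$. Next, for small $\chi\in C_c^\infty(\Omega)$, add $\cA\chi$ to $\Sigma$ and $(\Delta+2)\chi/(2-2\alpha)$ to $p$. This preserves \eqref{S} and changes $\Phi$ by $\frac12\int\chi(\Delta+2)f$. A suitable $\chi$ makes $\Phi$ nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $\alpha>2$, rotational axisymmetric $C^2$ solutions exist by \cite[Theorem 1.4 (iii)]{Abe}. For $\alpha<0$, the nonzero fields \eqref{col} are rotational, locally H\"older continuous solutions, with $p=-A^2r^{-2\alpha}/(2\alpha)$. Such a field can be $C^1$ exactly when $\alpha\le-1$. It can be $C^2$ exactly when $\alpha\le-2$ or $\alpha=-1$. The remaining assertions follow from Theorems \ref{T1} and \ref{T2}.
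\end{proof}

\end{document}
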